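\documentclass[11pt, oneside]{amsart}
\usepackage[text={5.58in,8.5in},centering,letterpaper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{A short proof of the Alexander polynomial bounds for ribbon numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedl, Misev, and Zupan showed that the knots of ribbon number at most $r$ have a finite and computable set $\mathfrak{R}_r$ of Alexander polynomials, and they found $\mathfrak{R}_2$ and $\mathfrak{R}_3$. We give a short, self-contained proof. One linking number identity expresses the Alexander polynomial through a determinant attached to a labeled tree, and $\mathfrak{R}_2$ and $\mathfrak{R}_3$ are then read off from four closed formulas. The proof uses no four-dimensional topology, and no knot has to be drawn or recognized.
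\end{abstract}

\maketitle

\section{Introduction}

A \emph{ribbon disk} for a knot $K\subset S^3$ is an immersed disk bounded by $K$ whose self-intersections are all of ribbon type. The \emph{ribbon number} $r(K)$ is the least number of such intersections in a ribbon disk for $K$. A drawing gives an upper bound for $r(K)$. Lower bounds are harder to find, because the bands of a ribbon disk can be knotted and twisted at will, so there is no finite list of disks to check. Friedl, Misev, and Zupan showed that there is nevertheless a finite list of Alexander polynomials.

\begin{theorem}[{\cite[Theorem 1.1]{FMZ}}]\label{thm:main}
The set $\R_r=\{\Delta_K(t): r(K)\leq r\}$ is finite and computable for every $r$. Moreover,
\begin{align*}
\R_2&=\{1,\Delta_{3_1\#\overline{3_1}},\Delta_{6_1}\},\\
\R_3&=\R_2\cup\{\Delta_{8_8},\Delta_{8_9},\Delta_{9_{27}},\Delta_{9_{41}},\Delta_{10_{137}},\Delta_{10_{153}},\Delta_{11n_{116}}\}.
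\end{align*}
\end{theorem}

We give a simpler proof. A ribbon disk with $r$ intersections determines a labeled tree $T$ with $r$ edges, each carrying a weight $\tau_i\in\{t,t^{-1}\}$, and $\Delta_K(t)=f_T(t)f_T(t^{-1})$ for an explicit $r\times r$ determinant $f_T$. Put $s_i=1-\tau_i$. For $r\leq 3$, this determinant turns out to be either $1$ or one of
\begin{equation}\label{eq:four}
1-s_1s_2,\qquad 1-s_1s_2s_3,\qquad 1-s_1s_2\tau_3,\qquad 1-s_1(1-\tau_2\tau_3).
\end{equation}
The two lists in the theorem come from substituting the possible weights.

The same determinant also yields the coefficient bounds of \cite{FMZ}. They are not needed for our proof of Theorem~\ref{thm:main}.

\begin{theorem}[{\cite[Theorem 1.3 and Corollary 1.4]{FMZ}}]\label{thm:coeff}
If $r(K)=r$, then $\Delta_K(t)=f(t)f(t^{-1})$ for some $f(t)=\sum_{k=0}^r a_kt^k\in\Z[t]$ with $|a_k|\leq\binom rk$. If $r\geq1$, then $\det(K)\leq(2^r-1)^2$.
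\end{theorem}

\begin{remark}
The closest earlier work, besides \cite{FMZ}, is that of Bai. Up to normalization, Proposition~\ref{prop:det} below is Bai's formula \cite[Section 3.1]{Bai}, and the contractions in Lemma~\ref{lem:reduce} are Bai's R0- and R1-reductions \cite[Section 4.1]{Bai}. We prove both from scratch. Labeled trees and their reductions go back to Howie \cite{Howie}, and our convention for orienting edges is the ``local direction'' of \cite{FMZ}. The Seifert surface we use, and the block form of its Seifert matrix, are classical \cite{Fox,Kauffman}; see also \cite{KSTI}. Yasuda \cite{Yasuda} classified the ribbon 2-knots with at most three ribbon crossings, and $\R_4$ was found with computer assistance in \cite{AAC}.
\end{remark}

\begin{remark}
The argument is simpler than the earlier ones in three places.
\begin{enumerate}
\item In \cite{Bai} and \cite{FMZ}, the Seifert matrix is read from figures, with separate arguments for the diagonal and off-diagonal entries of its blocks. Here we count separately how often a curve runs along the two halves of a band. This gives one identity, equation~\eqref{eq:key}, which holds for every curve and supplies all the entries we need.
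\item The enumeration in \cite{FMZ} rests on five geometric simplification lemmas. It produces ten signed ``ribbon codes,'' and for each of them a disk is drawn and its boundary is identified in the knot table. Here one expansion of a determinant replaces the five lemmas. Keeping the signs as variables leaves just the four expressions in \eqref{eq:four}.
\item In \cite{FMZ}, finiteness is deduced from Theorem~\ref{thm:coeff}, whose proof doubles the disk to a 2-knot and applies duality and a theorem of Yasuda \cite[Section 3]{FMZ}. None of this is needed here.
\end{enumerate}
Our only inputs are the Seifert matrix formula for $\Delta_K$ and, to attach names to the resulting polynomials, the knot table.
\end{remark}

\subsection{Organization}
Section~\ref{sec:prelim} sets up labeled trees. Section~\ref{sec:det} proves the determinant formula and the first assertion of Theorem~\ref{thm:main}, and Section~\ref{sec:small} finds $\R_2$ and $\R_3$. Section~\ref{sec:coeff} proves Theorem~\ref{thm:coeff} and closes with a question.

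\section{Preliminaries}\label{sec:prelim}

Everything is smooth, with corners rounded where necessary. Alexander polynomials are taken up to a factor $\pm t^k$, and $\doteq$ denotes equality up to such a factor. Let $F$ be a connected Seifert surface for $K$, and write $\gamma^\pm$ for the push-offs of a closed curve $\gamma\subset F$ to the positive and negative sides of $F$. Define a bilinear form on $H_1(F)$ by
\[
\langle\gamma,\eta\rangle_t=\lk(\gamma,\eta^-)-t\,\lk(\gamma,\eta^+).
\]
Then $\Delta_K(t)$ is the determinant of this form in any basis of $H_1(F)$ \cite[Chapter 6]{Lickorish}. Since $\lk(\eta,\gamma^\pm)=\lk(\gamma,\eta^\mp)$, we have $\langle\eta,\gamma\rangle_t=-t\langle\gamma,\eta\rangle_{t^{-1}}$.

A \emph{labeled tree} is a tree $T$ with edges $e_1,\dots,e_r$, in which each edge $e_i$ is assigned a vertex $w_i$, its \emph{label}, and a \emph{weight} $\tau_i\in\{t,t^{-1}\}$. We always orient $e_i$ toward its label. That is, when $e_i$ is removed from $T$, its head lies in the same component as $w_i$.

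Let $\D$ be an oriented ribbon disk with $r$ ribbon intersections. By definition, these are disjoint transverse double arcs, each of which has as preimage one properly embedded arc and one interior arc of the disk. Thicken the $r$ properly embedded arcs to thin \emph{bands} $B_1,\dots,B_r$. What remains of $\D$ is a collection of $r+1$ disks $D_v$. They are embedded and disjoint, because every double point has a preimage in a band. Each band joins two of these disks and passes exactly once through one of the disks.

The \emph{tree of $\D$} has a vertex $v$ for each disk $D_v$ and an edge $e_i$ for each band $B_i$. The label $w_i$ records the disk $D_{w_i}$ through which $B_i$ passes. We set $\tau_i=t$ if $B_i$, followed from tail to head, passes from the negative to the positive side of $D_{w_i}$, and $\tau_i=t^{-1}$ otherwise.

\begin{lemma}\label{lem:realize}
Every labeled tree is the tree of a ribbon disk.
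\end{lemma}

\begin{proof}
Take disjoint oriented round disks $D_v$, one for each vertex. Their complement is connected. Hence the boundaries of the tail and head disks of $e_i$ can be joined by an arc whose interior meets the disks just once, crossing $D_{w_i}$ in the direction prescribed by $\tau_i$. By general position, these arcs are embedded and disjoint. Thicken them to bands, inserting a half twist where needed to match the orientations. Since the graph is a tree, the resulting immersed surface is a disk.
\end{proof}

\section{Labeled trees and Alexander polynomials}\label{sec:det}

Let $T$ be a labeled tree with $r$ edges, and let $\pi_j$ be the path in $T$ from the head of $e_j$ to $w_j$. Write it as a 1-chain $\pi_j=\sum_i p_{ij}e_i$, so that $p_{ij}\in\{0,\pm1\}$ and $p_{jj}=0$. With $P=(p_{ij})$, $s_i=1-\tau_i$, and $S=\operatorname{diag}(s_1,\dots,s_r)$, define
\[
f_T(t)=\det(I+SP).
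\]
Note that $f_T(1)=1$, and that $f_T=1$ if $T$ is a single vertex.

\begin{proposition}\label{prop:det}
If $K$ bounds a ribbon disk with tree $T$, then $\Delta_K(t)\doteq f_T(t)f_T(t^{-1})$.
\end{proposition}

\begin{proof}
We first build a Seifert surface. Near the $i$th double arc, choose coordinates in which $D_{w_i}$ is the plane $z=0$ and $B_i$ is the strip $\{|x|\leq1,\ y=0\}$, with positive sides $z>0$ and $y>0$, respectively. Cut the square hole $|x|,|y|<1$ out of the plane. Cut the strip along $z=0$ and slide the cut ends apart, attaching the upper half to the side $y=1$ of the hole and the lower half to the side $y=-1$. This changes the boundary only by an isotopy. Near the hole, a cross-section $x=c$ with $|c|<1$ now meets the surface in the boundaries of the two quadrants
\[
Q_+=\{y\geq1,\ z\geq0\}\qquad\text{and}\qquad Q_-=\{y\leq-1,\ z\leq0\}.
\]
The positive normals point into $Q_+$ and out of $Q_-$, so the orientations match. Doing this for every $i$ gives a connected Seifert surface $F$ for $K$. It consists of $r+1$ disks, with $r$ holes in all, and $2r$ half-bands. Thus $\chi(F)=1-2r$ and $H_1(F)\cong\Z^{2r}$.

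The \emph{first half} of $B_i$ leads from the tail disk of $e_i$ to $D_{w_i}$, and the \emph{second half} leads from $D_{w_i}$ to the head disk. For an oriented closed curve $\gamma\subset F$, let $m_i(\gamma)$ and $n_i(\gamma)$ be the signed numbers of times that $\gamma$ runs along the first and second half, respectively. Let $\alpha_i\subset F$ be the boundary of a square in the plane $z=0$ slightly larger than the $i$th hole, oriented so that $\lk(\alpha_i,\cdot)$ counts upward passages through this square. We claim that
\begin{equation}\label{eq:key}
\langle\alpha_i,\gamma\rangle_t=u_i\bigl(n_i(\gamma)-\tau_i\,m_i(\gamma)\bigr),
\end{equation}
where $u_i=1$ if $\tau_i=t$ and $u_i=t$ if $\tau_i=t^{-1}$.

Indeed, a push-off of $\gamma$ can meet the square only where $\gamma$ turns the corner of $Q_+$ or $Q_-$. At such a place, the push-off inside the quadrant misses the square, while the one outside goes through the hole. The outer push-off is $\gamma^-$ at $Q_+$ and $\gamma^+$ at $Q_-$. Therefore $\lk(\alpha_i,\gamma^-)$ is the signed number of times that $\gamma$ runs up the upper half-band, and $\lk(\alpha_i,\gamma^+)$ is the same count for the lower half-band. If $\tau_i=t$, the band is directed upward, and these numbers are $n_i(\gamma)$ and $m_i(\gamma)$. If $\tau_i=t^{-1}$, it is directed downward, and they are $-m_i(\gamma)$ and $-n_i(\gamma)$. This proves \eqref{eq:key}.

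Let $\beta_j\subset F$ be a closed curve that leaves $D_{w_j}$ along the second half of $B_j$ and returns by following $\pi_j$, using both halves of the band for each edge of that path. Then $m_i(\beta_j)=p_{ij}$ and $n_i(\beta_j)=\delta_{ij}+p_{ij}$. The curves $\alpha_j$ run along no half-band. So \eqref{eq:key} gives
\[
\langle\alpha_i,\alpha_j\rangle_t=0\qquad\text{and}\qquad\langle\alpha_i,\beta_j\rangle_t=u_i(\delta_{ij}+s_ip_{ij}).
\]
The matrix of the form on $\alpha_1,\dots,\alpha_r,\beta_1,\dots,\beta_r$ is therefore
\[
\begin{bmatrix}0&A(t)\\-tA(t^{-1})^{\top}&*\end{bmatrix},\qquad\text{where }\det A(t)\doteq f_T(t),
\]
and its determinant is $f_T(t)f_T(t^{-1})$ up to a factor $\pm t^k$. At $t=1$ the form is integer-valued and this determinant is $\pm1$, so the $2r$ curves are a basis of $H_1(F)$. Hence the determinant is $\Delta_K(t)$.
\end{proof}

Together with Lemma~\ref{lem:realize}, this gives the first assertion of Theorem~\ref{thm:main}.

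\begin{corollary}\label{cor:finite}
The set $\R_r$ consists exactly of the polynomials $f_T(t)f_T(t^{-1})$, where $T$ ranges over the finitely many labeled trees with at most $r$ edges. In particular, $\R_r$ is finite and computable.
\end{corollary}

\section{Classifying trees with at most three edges}\label{sec:small}

Call a labeled tree \emph{reduced} if no edge is labeled by one of its own endpoints and every leaf (vertex of valence one) is the label of some edge.

\begin{lemma}\label{lem:reduce}
For every labeled tree $T$, there is a reduced labeled tree $T'$ with at most as many edges such that $f_{T'}=f_T$.
\end{lemma}

\begin{proof}
If $e_i$ is labeled by one of its endpoints, then $\pi_i=0$, so the $i$th column of $P$ vanishes. If $e_i$ contains a leaf that is not a label, then that leaf is the tail of $e_i$. No path $\pi_j$ begins or ends there, so none uses $e_i$, and the $i$th row of $P$ vanishes. In either case, deleting the $i$th row and column of $I+SP$ preserves its determinant. The smaller matrix belongs to the labeled tree obtained by contracting $e_i$ and replacing each remaining label by its image. Repeat until the tree is reduced.
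\end{proof}

\begin{proposition}\label{prop:four}
No reduced tree has exactly one edge. After numbering the edges suitably, the reduced trees with two edges have $f_T=1-s_1s_2$, and those with three edges have $f_T$ equal to one of the other three expressions in \eqref{eq:four}. All four expressions occur, with arbitrary weights.
\end{proposition}

\begin{proof}
A single edge must be labeled by one of its endpoints. In a reduced tree with two edges, each edge is labeled by the opposite leaf, so $\pi_1=-e_2$ and $\pi_2=-e_1$.

A tree with three edges is a star or a path. In a reduced star, each of the three leaves labels an edge other than its own, so we may number the edges with $\pi_j=-e_{j+1}$, indices taken mod $3$. In a reduced path with consecutive vertices $a,b,c,d$, we may assume by symmetry that $bc$ is labeled $a$. Then the leaf $d$ must label $ab$, and $cd$ is labeled $b$ or $a$. Put $\epsilon=0$ or $\epsilon=1$ accordingly. The orientations and paths are
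\[
a\xrightarrow{\ e_1\ }b\xleftarrow{\ e_2\ }c\xleftarrow{\ e_3\ }d,\qquad
\pi_1=-e_2-e_3,\quad\pi_2=-e_1,\quad\pi_3=e_2-\epsilon e_1.
\]
In these three cases, $I+SP$ is
\[
\begin{bmatrix}1&-s_1\\-s_2&1\end{bmatrix},\qquad
\begin{bmatrix}1&0&-s_1\\-s_2&1&0\\0&-s_3&1\end{bmatrix},\qquad
\begin{bmatrix}1&-s_1&-\epsilon s_1\\-s_2&1&s_2\\-s_3&0&1\end{bmatrix}.
\]
The determinants are $1-s_1s_2$, $1-s_1s_2s_3$, and $1-s_1(s_2\tau_3+\epsilon s_3)$, and $s_2\tau_3+s_3=1-\tau_2\tau_3$. All the trees described are reduced, and being reduced places no condition on the weights.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The tree with no edges contributes the polynomial $1$. By Corollary~\ref{cor:finite}, Lemma~\ref{lem:reduce}, and Proposition~\ref{prop:four}, it remains to evaluate \eqref{eq:four}. Inverting all the weights replaces $f_T(t)$ by $f_T(t^{-1})$ and preserves their product. The first three expressions are symmetric in the $s_i$ that appear in them, and the fourth equals $1$ unless $\tau_2=\tau_3$. This leaves the following cases.
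\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{lclll}
\hline
\text{expression}&\text{weights}&f_T(t)&f_T(t)f_T(t^{-1})&\text{knot}\\
\hline\hline
1-s_1s_2&{+}{+}&2t-t^2&(2,-5)&6_1\\
&{+}{-}&t^{-1}-1+t&(1,-2,3)&3_1\#\overline{3_1}\\
\hline
1-s_1s_2s_3&{+}{+}{+}&3t-3t^2+t^3&(3,-12,19)&9_{41}\\
&{+}{+}{-}&t^{-1}-2+3t-t^2&(1,-5,11,-15)&9_{27}\\
\hline
1-s_1s_2\tau_3&{+}{+}{+}&1-t+2t^2-t^3&(1,-3,5,-7)&8_9\\
&{+}{-}{+}&2-2t+t^2&(2,-6,9)&8_8\\
&{-}{-}{+}&-t^{-1}+3-t&(1,-6,11)&10_{137}\\
\hline
1-s_1(1-\tau_2\tau_3)&{+}{+}{+}&t+t^2-t^3&(1,0,-3)&11n_{116}\\
&{-}{+}{+}&t^{-1}-t+t^2&(1,-1,-1,3)&10_{153}\\
\hline
\end{array}
\]
Here $\pm$ stands for the weight $t^{\pm1}$. A symmetric polynomial is recorded, up to sign, by its coefficients from the outermost to the middle one, so $(2,-5)$ means $2t-5+2t^{-1}$. The last column names a knot with that Alexander polynomial \cite{KnotInfo}. Together with $1$, the first two rows make up $\R_2$, and all nine rows make up $\R_3$.
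\end{proof}

\begin{remark}
The entry $(1,-1,1,-3)$ for $10_{153}$ in \cite[Table 1]{FMZ} is a misprint: it would give determinant $9$, rather than the value $1$ listed there. The polynomials above agree with the table of $\R_3$ in \cite{AAC}.
\end{remark}

\section{Coefficient bounds and a question}\label{sec:coeff}

\begin{proof}[Proof of Theorem~\ref{thm:coeff}]
Let $T$ be the tree of a ribbon disk for $K$ with $r$ intersections. We have $f_T=\det(I+PS)$, and the $j$th column of $I+PS$ is the chain $(e_j+\pi_j)+\tau_j(-\pi_j)$. Both $e_j+\pi_j$ and $-\pi_j$ are oriented paths in $T$, possibly constant. Multiply by $t$ each column with $\tau_j=t^{-1}$, and call the new determinant $f(t)$. Every column now has the form $\rho+t\rho'$ for paths $\rho$ and $\rho'$. By multilinearity, the coefficient of $t^k$ in $f$ is a sum of $\binom rk$ determinants whose columns are paths.

Each such determinant is $0$ or $\pm1$, by the classical argument for incidence matrices. Taking the boundary and forgetting one fixed vertex is an isomorphism $C_1(T;\Z)\to\Z^r$. It sends a path to a vector with at most one entry $1$, at most one entry $-1$, and zeros elsewhere. If every column of a square matrix of such vectors has two nonzero entries, the rows sum to zero. Otherwise, expand along a column with at most one nonzero entry and use induction.

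This proves $|a_k|\leq\binom rk$, and hence $|f(-1)|\leq2^r$. Since $f(1)=1$, the integer $f(-1)$ is odd. Thus $\det(K)=f(-1)^2\leq(2^r-1)^2$ when $r\geq1$.
\end{proof}

These bounds do not characterize $\R_r$. For example, $3t-2t^2$ satisfies them for $r=3$, but the corresponding polynomial $(6,-13)$ is not in $\R_3$.

\begin{question}
Can one decide from its coefficients whether a polynomial is $f_T$ for some labeled tree with $r$ edges, without searching through the trees?
\end{question}

\begin{thebibliography}{KSTI21}

\bibitem[AAC+24]{AAC}
X.~An, M.~Aronin, D.~Cates, et al., \emph{Ribbon numbers of 12-crossing knots}, arXiv:2409.12910.

\bibitem[Bai21]{Bai}
S.~Bai, \emph{Alexander polynomials of ribbon knots and virtual knots}, arXiv:2103.07128.

\bibitem[FMZ24]{FMZ}
S.~Friedl, F.~Misev, and A.~Zupan, \emph{Bounding the ribbon numbers of knots and links}, arXiv:2408.11618.

\bibitem[Fox73]{Fox}
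R.~H.~Fox, \emph{Characterizations of slices and ribbons}, Osaka J. Math. \textbf{10} (1973), 69--76.

\bibitem[How85]{Howie}
J.~Howie, \emph{On the asphericity of ribbon disc complements}, Trans. Amer. Math. Soc. \textbf{289} (1985), 281--302.

\bibitem[Kau87]{Kauffman}
L.~H.~Kauffman, \emph{On knots}, Annals of Mathematics Studies 115, Princeton University Press, 1987.

\bibitem[KSTI19]{KSTI}
K.~Kishimoto, T.~Shibuya, T.~Tsukamoto, and T.~Ishikawa, \emph{Alexander polynomials of simple-ribbon knots}, arXiv:1905.04915.

\bibitem[Lic97]{Lickorish}
W.~B.~R.~Lickorish, \emph{An introduction to knot theory}, Graduate Texts in Mathematics 175, Springer, 1997.

\bibitem[LM]{KnotInfo}
C.~Livingston and A.~H.~Moore, \emph{KnotInfo: Table of knot invariants}, \url{https://knotinfo.org}.

\bibitem[Yas01]{Yasuda}
T.~Yasuda, \emph{Crossing and base numbers of ribbon 2-knots}, J. Knot Theory Ramifications \textbf{10} (2001), 999--1003.

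\end{thebibliography}

\end{document}
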